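\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\hA}{\hat{A}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A state-independent area operator and its fixed area states in conformal field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An area operator can be built in a conformal field theory (CFT) from the spectrum of a reduced density matrix, but it then changes with the state. We remove this dependence. For any $D$-dimensional subspace of a regulated CFT we construct one operator $\hA$ on a subregion. In every pure or mixed state of the subspace, its distribution lies between that of the state-dependent operator and the translate of the latter by $4G\log(9D)$. This inequality is exact at finite $G$, controls both exponentially small tails, and assumes neither error correction nor a flat spectrum. It follows that $\hA$ gives the cosmic brane formula for every R\'enyi index. The fixed area states of all states in the subspace are approximate eigenstates of $\hA$, and the operators of complementary regions agree in norm up to logarithmic terms. The coefficient of $\log D$ is optimal. A single operator can also serve countably many subspaces, for example all energy cutoffs at once.
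\end{abstract}

\maketitle

\section{Introduction}

In AdS/CFT \cite{Maldacena} the entanglement of a boundary region $A$ is measured by bulk surfaces. Let $\rho$ be the reduced density matrix of $A$ and $S_n=\log\tr\rho^n/(1-n)$. The Ryu-Takayanagi (RT) formula \cite{RT} is the case $n=1$ of Dong's relation \cite{Dong}
\begin{equation}\label{dong}
\tilde S_n:=n^2\partial_n\Big(\frac{n-1}{n}S_n\Big)=\frac{\text{Area}(\mathcal B_n)}{4G},
\end{equation}
where $\mathcal B_n$ is a cosmic brane of tension $\mu_n=\frac{n-1}{4Gn}$. The quantity $\tilde S_n$ is the von Neumann entropy of $\rho^{(n)}=\rho^n/\tr\rho^n$. When several extremal surfaces compete, the bulk prescription has to be modified for $n<1$ \cite{DKR,PR}.

Guo \cite{Guo} obtained fixed area states and an area operator on the boundary from the decomposition $\rho=\sum_k\lambda_k|u_k\rangle\langle u_k|$, with $\lambda_1\ge\lambda_2\ge\cdots$. For a pure state with Schmidt vectors $u_k,\bar u_k$, the fixed area states are
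\begin{equation}\label{Phi}
|\Phi_I\rangle=\frac{1}{\sqrt{|I|}}\sum_{k\in I}|u_k\rangle|\bar u_k\rangle ,
\end{equation}
where $I$ is a narrow window of the modular energy $E=-\log\lambda_k$. The area operator assigns to this window $4G$ times the logarithm of the density of eigenvalues, which a saddle point argument identifies with a brane area. At leading order the density can be replaced by the counting function $\cN(E)=\#\{k:\lambda_k\ge e^{-E}\}$. We therefore take
\begin{equation}\label{Arho}
\hA^\rho=4G\sum_k\log k\;|u_k\rangle\langle u_k|
\end{equation}
as the finite-$G$ form of that operator. Degenerate eigenvalues may be ordered in any way.

The operator (\ref{Arho}) has to be rebuilt for each state, whereas the area in gravity is one linear observable. Linear area operators are known under further hypotheses. Harlow \cite{Harlow} derived one for codes with exact complementary recovery. To reproduce (\ref{dong}), its sectors must also have flat spectra, a property inferred from the gravitational path integral \cite{AR,DHM}. Dong, Marolf and Rath \cite{DMR} treat large approximate codes, starting from a quantum-corrected RT formula in each area window. Soni \cite{Soni} obtains an operator by coarse-graining two-sided states, valid on a set that is not closed under superposition. Lin \cite{Lin} isolates an area term from Virasoro data in several two-dimensional examples. In general approximate codes the area term is a function of the state and need not be an expectation value \cite{Cao,Witten}. Almheiri, Dong and Swingle \cite{ADS} argued that the entanglement entropy is linear at leading order on superpositions of fewer than $e^{O(1/G)}$ geometries (see also \cite{PapRaju}). They raised the possibility of a CFT operator, defined on the whole Hilbert space, that approximates the area around each saddle.

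In this paper we prove that one operator $\hA$ can replace all the operators $\hA^\rho$ of a subspace, with an error set by the dimension $D$ of the subspace alone. For the mean value an error $\log D$ is elementary: the modular Hamiltonian of the maximally mixed code state achieves it, in the spirit of \cite{JLMS}. What is new is that the whole distribution, all R\'enyi entropies and all fixed area states are reproduced, in every superposition and with no hypothesis on the code. The proofs hold for any bipartite system. Holography is used only to interpret the eigenvalues as geometric areas.

We assume a regulator for which $\cH=\cH_A\otimes\cH_{\bar A}$, with separable factors. A \emph{code state} is any density matrix supported on a given subspace $\cC\subset\cH$, and $\rho$ denotes its reduction to $A$. For a positive operator $X$, let $h_k(X)$ be the sum of its $k$ largest eigenvalues and $\tau_k(X)=\tr X-h_k(X)$. Entropies that appear in a bound are assumed finite, and $\|\cdot\|$ is the operator or vector norm.

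\section{Two geometric states: an explicit example}

We first show why the obvious constructions fail. For an interval in the vacuum of a two-dimensional CFT, $S_n=(1+1/n)b$ with $b$ of order $c$. The spectrum is then \cite{CL}
\begin{equation}
\log\cN(b+t)\simeq 2\sqrt{bt}.
\end{equation}
As a model of two distinct geometries, take $\rho_1$ and $\rho_2$ with this spectrum, with $b_1<b_2$ and with orthogonal supports.

One might apply (\ref{Arho}) to the average $(\rho_1+\rho_2)/2$. An eigenvector at modular energy $E$ then receives the area $4G\log(\cN_1(E)+\cN_2(E))$. The two counting functions cross at $E\simeq b_1+b_2$. Hence the fixed area state of $\rho_1$ with $t>b_2$ is assigned
\begin{equation}
\frac{\text{Area}}{4G}\simeq2\sqrt{b_2(t+b_1-b_2)}>2\sqrt{b_1t}.
\end{equation}
The error is of order $c$, already for two states.

A better choice is to interleave the two lists of eigenvectors. This costs only $4G\log2$, but it does not survive superposition. Consider
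\begin{equation}
|\psi_\pm\rangle=\sqrt{1-\epsilon}\,|\chi\rangle\pm\sqrt\epsilon\,|x\rangle|\bar x\rangle .
\end{equation}
Here $\chi$ is maximally entangled with rank $L$, the vectors $x,\bar x$ are orthogonal to its supports, and $\epsilon<1/(L+1)$. In both states $x$ is the last Schmidt vector, so the merged list gives it an area of at least $4G\log(L+1)$. Yet the span of $\psi_\pm$ contains the product state $|x\rangle|\bar x\rangle$, whose area should vanish. A common operator must anticipate every such cancellation.

\section{Code states as superpositions of common fixed area sectors}

Given orthonormal vectors $v_1,v_2,\ldots$ in $\cH_A$, let $\Pi_L$ project onto the first $L$ of them, or onto all of them if there are fewer. Write $\Pi_L^\perp=1-\Pi_L$.

\begin{theorem}\label{main}
Let $\dim\cC=D$ and $M=9D$. There are orthonormal vectors $v_l\in\cH_A$ such that, for every code state and every integer $k\ge1$,
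\begin{align}
\tr(\rho\,\Pi_{Mk})&\ge\lambda_1+\cdots+\lambda_k,\label{head}\\
\|\Pi_{Mk}^\perp\,\rho\,\Pi_{Mk}^\perp\|&\le M\lambda_{k+1}.\label{tail}
\end{align}
Given subspaces $\cC_1,\cC_2,\ldots$ of finite dimensions $D_i$, one choice of the $v_l$ satisfies both inequalities on every $\cC_i$, with $M=9i(i+1)D_i$.
\end{theorem}

The proof is in Appendix A. By (\ref{head}), the closed span of the $v_l$ contains the support of every $\rho$. We define
\begin{equation}\label{Adef}
\hA=4G\sum_l\log l\;|v_l\rangle\langle v_l| .
\end{equation}
All results below concern this one operator. By the semiclassical regime we mean $G\to0$ with entropies of order $1/G$ and $\log M=o(1/G)$.

Consider first the states (\ref{Phi}). Since $\lambda_k|u_k\rangle\langle u_k|\le\rho$, inequality (\ref{tail}) gives
\begin{equation}\label{leak}
\|\Pi_{Mm}^\perp u_k\|^2\le M\lambda_{m+1}/\lambda_k\qquad(m\ge1).
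\end{equation}
Let all modular energies in $I$ be at most $E$, and let $y>0$. For $m=\cN(E+y+\log M)$ and $k\in I$, the right side of (\ref{leak}) is at most $e^{-y}$. On the other hand, $\langle\Phi_I|\Pi_L|\Phi_I\rangle\le L/|I|$ for every $L$. Therefore a measurement of $\hA$ in $\Phi_I$ gives
\begin{equation}\label{eigen}
\log|I|-y<\frac{\hA}{4G}\le\log\cN(E+y+\log M)+\log M
\end{equation}
with probability at least $1-2e^{-y}$.

Suppose that $4G\log\cN(x/4G)$ tends to a continuous, strictly increasing function $\mathcal A(x)$. This is the situation described in \cite{Guo}, where $\mathcal A$ is the brane area at the saddle. Take a window below $E=x/4G$ that is wide enough for $4G\log|I|\to\mathcal A(x)$, and take $1\ll y\ll1/G$. In the semiclassical regime both sides of (\ref{eigen}), multiplied by $4G$, tend to $\mathcal A(x)$. So the fixed area states of \emph{all} pure code states are asymptotic eigenstates of $\hA$, with the correct eigenvalues. The probability of $\Phi_I$ in the original state does not enter (\ref{eigen}), and may be exponentially small.

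Conversely, the spectral projectors of $\hA$ produce flat spectra. For an integer $L\ge M$ set
\begin{equation}
P=\Pi_{2ML}-\Pi_L,\qquad p=\tr(\rho P),\qquad k=\lfloor L/M\rfloor .
\end{equation}
Ky Fan's maximum principle states that $\tr(\rho\Pi_L)\le h_L(\rho)$. Together with (\ref{head}) it gives $h_{2L}-h_L\le p\le h_{2ML}-h_k$, and so
\begin{equation}\label{pbound}
L\lambda_{2L}\le p\le 2ML\,\lambda_{k+1}.
\end{equation}
Assume $\lambda_{2L}>0$ and put $g=\log(\lambda_{k+1}/\lambda_{2L})$. The operator $P\rho P$ has rank at most $2ML$, and by (\ref{tail}) it has norm at most $M\lambda_{k+1}$. Every R\'enyi entropy lies between $S_\infty$ and $S_0$, so for $0\le n\le\infty$
\begin{equation}\label{flat}
-\log M-g\le S_n(P\rho P/p)-\log L\le\log 2M .
\end{equation}
Here $g$ is the change of the modular energy over an entropy range of at most $\log 2M$. Under the assumption on $\mathcal A$ it is $o(1/G)$ for $4G\log L$ in the interior of the range of $\mathcal A$. Some such term is unavoidable, since a fixed window may contain only the last vector of a large degenerate level.

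The projector $\Pi_M$ and the projectors $P$ with $L=M(2M)^j$, $j\ge0$, add up to the identity on all the supports. They decompose code states into fixed area sectors by a \emph{linear} operation. By (\ref{pbound}), the weight of a sector is $\log p=\log L+\log\lambda_L+O(\log M+g)$. This is the weight $e^{\text{Area}/4G-E}$ of \cite{Guo}, now obtained from projectors that do not depend on the state.

\section{Probability of the area eigenvalues}

Let $\Pr$ denote the probability of a measurement outcome in the state $\rho$.

\begin{theorem}\label{dist}
For every code state and every real $a$,
\begin{equation}\label{sandwich}
\Pr(\hA>a+4G\log M)\le\Pr(\hA^\rho>a)\le\Pr(\hA>a).
\end{equation}
\end{theorem}

To see this, put $k=\lfloor e^{a/4G}\rfloor$ and $h_0=0$. Then $\Pr(\hA^\rho\le a)=h_k(\rho)$. Ky Fan's principle gives $\Pr(\hA\le a)\le h_k(\rho)$, and (\ref{head}) gives $\Pr(\hA\le a+4G\log M)\ge h_k(\rho)$. Taking complements proves (\ref{sandwich}).

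There is no additive error in (\ref{sandwich}). Hence, for every nondecreasing $f$,
\begin{equation}\label{monotone}
\langle f(\hA^\rho)\rangle\le\langle f(\hA)\rangle\le\langle f(\hA^\rho+4G\log M)\rangle ,
\end{equation}
even when these averages are dominated by a far tail. This is the case for a cosmic brane, which acts by inserting $e^{-\mu_n\hA}$. Define
\begin{equation}\label{Sigma}
\Sigma_n=\frac{n}{1-n}\log\tr\big(\rho\,e^{-\mu_n\hA}\big),\qquad \Sigma_1=\frac{\tr(\rho\hA)}{4G}.
\end{equation}

\begin{theorem}\label{brane}
For every code state and every $n>0$,
\begin{equation}\label{branebound}
-1-\log\big(1+\max(S_n,\tilde S_n)\big)\le\Sigma_n-S_n\le\log M .
\end{equation}
\end{theorem}

The proof is in Appendix B. In the semiclassical regime (\ref{branebound}) says
\begin{equation}\label{linear}
(\tr\rho^n)^{1/n}=e^{o(1/G)}\;\tr\big(\rho\,e^{-\mu_n\hA}\big)
\end{equation}
at each fixed $n$. The last factor is linear in the state. This extends the linearity of \cite{ADS} to all R\'enyi indices, and it includes finely tuned superpositions.

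No assumption about replica symmetry or about the dominant surface was made. If the bulk area is the smaller of two competing areas, the right side of (\ref{linear}) has the form of the modified cosmic brane prescription \cite{DKR,PR}.

The term $\log D$ cannot be improved. Take the code spanned by $|j\rangle|j\rangle\otimes|\chi\rangle$, $j=1,\ldots,D$, with $\chi$ a fixed bipartite state of finite Schmidt rank. Suppose that some self-adjoint operator, inserted in (\ref{Sigma}), obeys $-\delta_-\le\Sigma_n-S_n\le\delta_+$ on all pure code states for one value of $n$. The basis states have entropy $S_n(\chi)$, and their discrete Fourier transforms have entropy $S_n(\chi)+\log D$. Both bases average to the maximally mixed code state. Since $\Sigma_n$ is a monotone function of an expectation value, its value in that state is at most $S_n(\chi)+\delta_+$ and at least $S_n(\chi)+\log D-\delta_-$. Thus
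\begin{equation}
\delta_++\delta_-\ge\log D .
\end{equation}
This is the obstruction of \cite{ADS} in quantitative form. By (\ref{branebound}) it is the only obstruction that depends on $D$ alone, up to a constant and the logarithm of the entropy.

\section{Geometry and the common area operator}

In \cite{Guo} an area operator is required to be positive, to act in $A$, to have the fixed area states as eigenstates, and to give the RT formula with small fluctuations. The operator (\ref{Adef}) has the first two properties by construction and the third in the sense of (\ref{eigen}). The RT formula is (\ref{branebound}) at $n=1$. To control fluctuations we compare $\hA$ and $\hA^\rho$ as operators.

\begin{theorem}\label{norm}
Let $\delta_n=(1+n)\log M+3\max(1,n)$. For every code state and every $n>0$,
\begin{equation}\label{normbound}
\tr\big[\rho^{(n)}(\hA-\hA^\rho)^2\big]\le(4G\delta_n)^2 ,
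\end{equation}
and
\begin{equation}\label{dongbound}
\Big|\frac{\tr(\rho^{(n)}\hA)}{4G}-\tilde S_n\Big|\le\delta_n+1+\log(1+\tilde S_n).
\end{equation}
\end{theorem}

The proof is in Appendix C. Inequality (\ref{dongbound}) is Dong's formula (\ref{dong}) with a state-independent operator. In \cite{AR,DHM} that formula was obtained from complementary recovery and flatness, and neither is assumed here. We draw three consequences for a pure code state $\psi$.

\emph{Complementary regions.} Let $\hA'$ be the operator (\ref{Adef}) constructed for $\bar A$. By the Schmidt decomposition, the state-dependent operators of $A$ and $\bar A$ act identically on $\psi$. Applying (\ref{normbound}) on both sides gives
\begin{equation}
\|(\hA-\hA')\psi\|\le 8G\,(2\log M+3).
\end{equation}
The area can thus be read off from either side, as for a central element of an exact code \cite{Harlow}.

\emph{Fluctuations.} Let $K=-\log\rho$. Appendix C also shows that
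\begin{equation}\label{jlms}
\Big\|\Big(K-\frac{\hA}{4G}\Big)\psi\Big\|\le2\log M+6+\log(1+\|K\psi\|).
\end{equation}
This is the leading relation of \cite{JLMS}, as an estimate in norm on the state that defines $K$. The standard deviations $\Delta\hA/4G$ and $\Delta K$ differ by at most the same amount. For a vacuum interval, $(\Delta K)^2=\partial_n^2\log\tr\rho^n|_{n=1}=2b$. Hence
\begin{equation}
(\Delta\hA)^2\simeq32G^2b\simeq4G\langle\hA\rangle\qquad(\log M\ll\sqrt b),
\end{equation}
which matches the known modular fluctuations \cite{dBJK,VZ}.

\emph{Uniqueness.} Let $\hat B=4G\sum_l\beta_l|w_l\rangle\langle w_l|$ be another candidate, with orthonormal $w_l$ whose closed span contains the support of $\rho$. Require $\beta_l\ge\log l$, so that at most $e^{a/4G}$ of these states have area at most $a$. Require also $\tr(\rho\hat B)\le4G(S_1+\delta)$ for some $\delta\ge\log M$. Then, for every function $f$ with values in $[0,1]$ and Lipschitz constant $1/w$,
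\begin{equation}\label{unique}
\|(f(\hat B)-f(\hA))\psi\|^2\le\frac{16G}{w}\big[\delta+5+\log(1+S_1)\big].
\end{equation}
This too is proved in Appendix C. Any boundary representation of the area that obeys this Bekenstein-Hawking count and the RT formula therefore has the same macroscopic spectral windows as $\hA$ on code states.

It remains to show that macroscopically different geometries fit into a small code. The regulator acts linearly on states and so does not increase dimensions. We give three cases.

(i) In a two-dimensional CFT take all Virasoro descendants of $N_p$ primaries up to total level $N$. For any $\beta>0$ their number is at most
\begin{equation}
N_p\,e^{\beta N}\prod_{m\ge1}(1-e^{-\beta m})^{-2}\le N_p\,e^{\beta N+\pi^2/(3\beta)} .
\end{equation}
So $\log D\le\log N_p+2\pi\sqrt{N/3}$. For fixed $N_p$ and boundary gravitons with energy of order $c$, the errors in (\ref{branebound}) are $O(\sqrt c)$. They remain $o(c)$ up to $N=o(c^2)$.

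(ii) In any dimension let $\Psi(J)$ be prepared with $r$ sources. Assume that it is holomorphic near the polydisc $|J_a|\le2$, with norm at most $e^{C/G}$ there. Assume also that its norm is at least $e^{-C/G}$ at the points of interest, which satisfy $|J_a|\le1$. Let $\cC$ be the span of the Taylor coefficients of degree less than $m$ in each variable, so that $D\le m^r$. By Cauchy's estimate, the normalized states lie within trace distance
\begin{equation}
\varepsilon=r\,2^{r-m}e^{2C/G}
\end{equation}
of code states. Each probability in (\ref{sandwich}) changes by at most $\varepsilon$ under such a perturbation. With $m=\lceil G^{-2}\rceil$, Theorem \ref{dist} holds for the whole continuum of geometries with $\log M=O(\log(1/G))$, up to an additive error $e^{-\text{const}/G^2}$.

(iii) For a CFT on a compact space with discrete spectrum, let $\cC_i$ be spanned by the lowest $2^i$ energy eigenstates. The second part of Theorem \ref{main} gives one operator, with no code left to choose. On every state supported on the lowest $D$ eigenstates, it obeys all our bounds with $\log M=\log D+O(\log\log D)$. Any countable collection of subspaces as in (i) and (ii) can be added to the list.

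\section{Discussion}

We have shown that the state dependence of the spectral area operator can be removed at a cost of $4G\log(9D)$, and that this cost is optimal up to $O(G)$. Mixed states, which were left open in \cite{Guo}, are included with the same constants.

The resolution $\log D$ is the scale of the largest bulk entropy that the code can hold. Our result therefore does not separate the area from the bulk entropy of \cite{FLM}. It is compatible with the nonlinear area functions of \cite{Cao,Witten}, and it does not replace the finer estimates that \cite{Harlow,DMR} obtain under their hypotheses. Codes containing all microstates of a black hole have $\log D\sim1/G$, and there the error is of leading order in general. However, the proof uses only that the map to $\cH_A$ is positive. If this map factors through a system of dimension $D'$, then $D'$ replaces $D$ in Theorems \ref{main}--\ref{norm}.

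Since the theorems hold for any quantum system, the existence of an area operator that obeys the cosmic brane formula at leading order is not by itself evidence for a bulk. The holographic content is that its eigenvalues are integrals of a local metric. We have not derived that statement, and we have no local CFT expression for the vectors $v_l$. Finding one, perhaps from Virasoro data \cite{Soni,Lin}, is a natural next step.

\appendix
\section{Appendix A: construction of the common basis}

The main step is the following lemma. It is a noncommutative, higher-rank analogue of the existence of volumetric spanners of linear size \cite{HKM,BMV}. The determinant optimization in the proof is in the spirit of Lewis' change of density \cite{Lewis}, and the rank reduction is the extreme point argument of Barvinok and Pataki \cite{Barvinok,Pataki}.

\begin{lemma}\label{key}
For each integer $k\ge1$ there is a projector $Q$ on $\cH_A$, of rank at most $(2k+1)D$, such that every code state satisfies
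\begin{equation}\label{keyineq}
k\,\|\rho^{1/2}Q^\perp\rho^{1/2}\|\le\tau_k(\rho^{1/2}Q\rho^{1/2}).
\end{equation}
\end{lemma}

\emph{Step 1: a variational problem.} Let $F_j$ be finite-rank projectors that increase to the identity of $\cH_A$. Fix $j$, put $\eta=1/j$, and work on the range of $F_j$. For operators $X$ on $\cC$ define the positive linear map $\cE(X)=F_j(\tr_{\bar A}X)F_j$.

Choose a smooth function $\theta$ with values in $[0,1]$, equal to $0$ for $x\le1$ and to $1$ for $x\ge1+\eta$. Let $\phi$ vanish for $x\le 1$ and satisfy $\phi'(x)=\theta(x)/x$ for $x>1$. On positive definite operators $\Gamma$ on $\cC$ consider
\begin{equation}
\mathcal F(\Gamma)=\tr\,\phi(\cE(\Gamma))+\eta\,\tr\,\Gamma-2k\log\det\Gamma .
\end{equation}
We have $\phi\ge0$, and $\eta x-2k\log x$ is bounded below and diverges at $0$ and at $\infty$. So $\mathcal F$ attains its minimum at some $\Gamma>0$. At this point set
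\begin{equation}
\sigma=\cE(\Gamma),\quad W=\theta(\sigma),\quad T=\max(\sigma,1)^{-1/2}.
\end{equation}
Then $\phi'(\sigma)=TWT$, $T\le1$ and $T\sigma T\le1$. Stationarity gives
\begin{equation}\label{stat}
\tr[TWT\,\cE(X)]=2k\,\tr(\Gamma^{-1}X)-\eta\,\tr X
\end{equation}
for all Hermitian $X$ on $\cC$. For $X=\Gamma$ the left side equals $\tr W$, so $\tr W\le2kD$.

\emph{Step 2: reducing the rank.} Let $R$ be the spectral projector of $\sigma$ for $(1+\eta,\infty)$, so that $R\le W\le1$. Consider all $W'$ with $R\le W'\le1$ and $\tr W'=\tr W$ that satisfy (\ref{stat}) in place of $W$. They form a nonempty compact convex set, cut out by $D^2+1$ real linear equations. Take an extreme point $W'$.

Let $\mathcal V$ be the span of the eigenvectors of $W'$ with eigenvalues strictly between $0$ and $1$. It is orthogonal to the range of $R$, on which $W'$ is the identity. Suppose $\dim\mathcal V>D$. The Hermitian operators on $\mathcal V$ then form a real space of dimension greater than $D^2+1$, so some nonzero $H$ among them solves the homogeneous equations. Both $W'+\epsilon H$ and $W'-\epsilon H$ lie in the set for small $\epsilon$, which contradicts extremality. Hence $\dim\mathcal V\le D$ and
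\begin{equation}
\text{rank}\,W'\le\tr W+D\le(2k+1)D .
\end{equation}
Let $Q_j$ project onto the range of $TW'T$. Since $0\le TW'T\le1$, we have $TW'T\le Q_j$. Since $TW'T\ge TRT$, and $TRT$ has the same range as $R$, we also have $Q_j\ge R$.

\emph{Step 3: the estimate.} For a code state $\omega$ put $\rho_j=\cE(\omega)$ and $\kappa=\tr(\Gamma^{-1}\omega)$. The positive operator $\Gamma^{-1/2}\omega\Gamma^{-1/2}$ has trace $\kappa$. Thus $\omega\le\kappa\Gamma$, and so $\rho_j\le\kappa\sigma$.

Let $Y=\rho_j^{1/2}TW'T\rho_j^{1/2}$. By (\ref{stat}), $\tr Y=2k\kappa-\eta$, while $\|Y\|\le\|T\rho_jT\|\le\kappa$. The functional $\tau_k$ is monotone by Weyl's inequalities, so
\begin{equation}
\tau_k(\rho_j^{1/2}Q_j\rho_j^{1/2})\ge\tau_k(Y)\ge k\kappa-\eta .
\end{equation}
From $Q_j\ge R$ we obtain
\begin{equation}
\|\rho_j^{1/2}Q_j^\perp\rho_j^{1/2}\|\le\|R^\perp\rho_jR^\perp\|\le(1+\eta)\kappa .
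\end{equation}
Eliminating $\kappa$ gives
\begin{equation}\label{almost}
k\|\rho_j^{1/2}Q_j^\perp\rho_j^{1/2}\|\le(1+\eta)\big[\tau_k(\rho_j^{1/2}Q_j\rho_j^{1/2})+\eta\big].
\end{equation}

\emph{Step 4: the limit.} Write $Q_j=\sum_a|f_{j,a}\rangle\langle f_{j,a}|$ with $(2k+1)D$ vectors, each of norm one or zero. Pass to a subsequence along which each $f_{j,a}$ converges weakly to some $f_a$. This choice does not involve $\omega$. The weak limit $W_\infty=\sum_a|f_a\rangle\langle f_a|$ of the $Q_j$ satisfies $0\le W_\infty\le1$.

We have $\rho_j\to\rho$ in trace norm, hence $\rho_j^{1/2}\to\rho^{1/2}$ in norm. As $\rho^{1/2}$ is compact, $\rho_j^{1/2}f_{j,a}\to\rho^{1/2}f_a$ in norm. Therefore $\rho_j^{1/2}Q_j\rho_j^{1/2}\to\rho^{1/2}W_\infty\rho^{1/2}$ in trace norm, and (\ref{almost}) becomes (\ref{keyineq}) with $W_\infty$ in place of $Q$. Replacing $W_\infty$ by its support projector $Q$ cannot increase the left side or decrease the right side. This proves the lemma.

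\emph{Proof of Theorem \ref{main}.} Write $\rho=X+X'$, with $X=\rho^{1/2}Q\rho^{1/2}$ and $X'=\rho^{1/2}Q^\perp\rho^{1/2}$. Subadditivity of $h_k$ and (\ref{keyineq}) give
\begin{equation}\label{Q1}
h_k(\rho)\le h_k(X)+k\|X'\|\le\tr X=\tr(\rho Q).
\end{equation}
Moreover $X\le\rho$ and $\text{rank}\,X\le3kD$, so
\begin{equation}\label{Q2}
\|Q^\perp\rho Q^\perp\|=\|X'\|\le\tau_k(X)/k\le3D\lambda_{k+1}.
\end{equation}
The resulting bounds on $\tr(\rho Q)$ and $\|Q^\perp\rho Q^\perp\|$ persist when $Q$ is enlarged.

Apply the lemma for $k=1,2,4,\ldots$ and list bases of the ranges of the projectors one after another. Orthonormalize the list, dropping dependent vectors. For a given $k$ let $j$ be the least integer with $2^j\ge k$. Then $2^j\le2k-1$ and $j\le k$. The number of vectors listed up to and including the stage $2^j$ is at most
\begin{equation}
D\sum_{j'=0}^{j}(2^{j'+1}+1)=D(2^{j+2}+j-1)\le9Dk .
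\end{equation}
Thus $\Pi_{9Dk}$ dominates the projector of that stage, and (\ref{Q1}), (\ref{Q2}) imply (\ref{head}), (\ref{tail}).

For several subspaces, give the $l$th vector of the $i$th list the label $i(i+1)l$. Since $\sum_i1/(i(i+1))=1$, at most $x$ vectors have label at most $x$. Order all vectors by label and orthonormalize. The first $L$ vectors of list $i$ then lie in the span of the first $i(i+1)L$ new vectors, which proves the second statement.

\section{Appendix B: R\'enyi entropies from the rank}

Let $\Sigma_n^\rho$ be (\ref{Sigma}) with $\hA^\rho$ in place of $\hA$. Inequality (\ref{monotone}) gives, for either sign of $\mu_n$ and for $n=1$,
\begin{equation}
\Sigma_n^\rho\le\Sigma_n\le\Sigma_n^\rho+\log M .
\end{equation}
It remains to compare $\Sigma_n^\rho$ with $S_n$. This is a classical problem about guessing moments and code lengths \cite{Campbell,Arikan,AO}, and a quantum version for a single state is in \cite{Bellomo}. We include a proof that does not refer to $\dim\cH_A$.

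Let $\pi_k=\lambda_k^n/\tr\rho^n$. These numbers are nonincreasing, so $k\pi_k\le1$. For $\epsilon>0$ let $\zeta=\sum_kk^{-1-\epsilon}\le1+1/\epsilon$. The Gibbs inequality for the distribution $k^{-1-\epsilon}/\zeta$ gives
\begin{equation}
\tilde S_n\le(1+\epsilon)\sum_k\pi_k\log k+\log\zeta .
\end{equation}
With $\epsilon=1/\tilde S_n$ (the case $\tilde S_n=0$ is trivial) we find
\begin{equation}\label{meanrank}
0\le\tilde S_n-\sum_k\pi_k\log k\le1+\log(1+\tilde S_n).
\end{equation}
This settles $n=1$.

For $n\ne1$ put $s=(n-1)/n$. Substituting $\lambda_k=(\tr\rho^n)^{1/n}\pi_k^{1-s}$ gives
\begin{equation}
\Sigma_n^\rho=-\frac1s\log\sum_k\lambda_kk^{-s}=S_n-\frac1s\log\sum_k\pi_k(k\pi_k)^{-s}.
\end{equation}
Since $k\pi_k\le1$, we have $\Sigma_n^\rho\le S_n$ for both signs of $s$.

If $n<1$, then $s<0$, and Jensen's inequality gives $\Sigma_n^\rho-S_n\ge\sum_k\pi_k\log(k\pi_k)$. By (\ref{meanrank}) this is at least $-1-\log(1+\tilde S_n)$.

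If $n>1$, put $s'=s/(1+\epsilon)$ and $n'=1/(1-s')$, so that $1<n'<n$. H\"older's inequality gives
\begin{equation}
\sum_k\lambda_kk^{-s}\le(\tr\rho^{n'})^{1/n'}\zeta^{s'} .
\end{equation}
Hence $(1+\epsilon)\Sigma_n^\rho\ge S_{n'}-\log\zeta\ge S_n-\log\zeta$. Taking $\epsilon=1/S_n$ and using $\Sigma_n^\rho\le S_n$, we get $S_n-\Sigma_n^\rho\le1+\log(1+S_n)$. The case $S_n=0$ is again trivial. This proves Theorem \ref{brane}.

\section{Appendix C: comparison of the operators}

We use the joint distribution of Nussbaum and Szko{\l}a \cite{NS},
\begin{equation}
q(k,l)=\pi_k|\langle v_l|u_k\rangle|^2 ,
\end{equation}
and write $\mathbb P$ and $\mathbb E$ for its probabilities and averages. With $Z=\log(l/k)$, the left side of (\ref{normbound}) is $(4G)^2\,\mathbb E Z^2$.

For an integer $r\ge1$, monotonicity of the $\pi_k$ gives $\sum_k\pi_{rk}\le1/r$. Since the $u_k$ are orthonormal,
\begin{equation}\label{lower}
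\mathbb P(k\ge rl)\le\sum_l\pi_{rl}\le1/r .
\end{equation}
Let $\nu=\max(1,n)$. We use (\ref{leak}) with $m=rk$, then the bound $\min(1,x)\le x^{n/\nu}$, and then Jensen's inequality:
\begin{align}
\mathbb P(l>Mrk)&\le\sum_k\pi_k\min(1,M\lambda_{rk}/\lambda_k)\nonumber\\
&\le\sum_k\pi_k\Big(\frac{M^n\pi_{rk}}{\pi_k}\Big)^{1/\nu}\le\Big(\frac{M^n}{r}\Big)^{1/\nu}.
\end{align}
For $y\ge0$ choose $r=\lceil M^ne^y\rceil\le2M^ne^y$, and put $z_0=\log(2M^{1+n})$. The two estimates give
\begin{equation}
\mathbb P(|Z|>z_0+y)\le2e^{-y/\nu}.
\end{equation}
The positive part of $|Z|-z_0$ therefore has second moment at most $4\nu^2$. So $(\mathbb EZ^2)^{1/2}\le z_0+2\nu\le\delta_n$, which is (\ref{normbound}). The bound $|\mathbb EZ|\le\delta_n$ and (\ref{meanrank}) give (\ref{dongbound}).

For (\ref{jlms}) take $n=1$ and let $Y=\hA^\rho/4G$. This operator commutes with $K$, and $0\le Y\le K$ on the support of $\rho$. The event $K>(1+\epsilon)Y+\log\zeta+y$ consists of the $k$ with $\lambda_k<e^{-y}k^{-1-\epsilon}/\zeta$, so it has probability at most $e^{-y}$. Hence
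\begin{equation}
\|(K-Y)\psi\|\le\epsilon\|K\psi\|+\log(1+1/\epsilon)+\sqrt2 .
\end{equation}
If $K\psi\ne0$ take $\epsilon=1/\|K\psi\|$; otherwise the left side vanishes. Adding (\ref{normbound}) proves (\ref{jlms}).

For (\ref{unique}), define $q$ at $n=1$ with the $w_l$ in place of the $v_l$, and let $Z=\beta_l-\log k\ge\log(l/k)$. Inequality (\ref{lower}) still holds, so
\begin{equation}
\mathbb P(Z<-y)\le1/\lfloor e^y\rfloor\le2e^{-y}.
\end{equation}
The negative part of $Z$ thus has mean at most $2$. By the hypothesis on $\hat B$ and (\ref{meanrank}), $\mathbb EZ\le\delta+1+\log(1+S_1)$. Therefore $\mathbb E|Z|\le\delta+5+\log(1+S_1)$. Since $(f(a)-f(a'))^2\le|a-a'|/w$,
\begin{equation}
\|(f(\hat B)-f(\hA^\rho))\psi\|^2\le\frac{4G}{w}\big[\delta+5+\log(1+S_1)\big].
\end{equation}
By (\ref{branebound}), $\hA$ satisfies the same hypotheses as $\hat B$. The triangle inequality then gives (\ref{unique}).

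\end{document}
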